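\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Qp}{\QQ_p}
\newcommand{\Zp}{\ZZ_p}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\cork}{cork}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Cone}{Cone}
\newcommand{\Fc}{F^{\mathrm{cyc}}}
\newcommand{\fc}{f_{\mathrm{cyc}}}
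\newcommand{\Fiw}{F_{\infty,w}}
\newcommand{\Ap}{A_{p^\infty}}
\newcommand{\Si}{\Sel(A/F_\infty)}
\newcommand{\Sc}{\Sel(A/\Fc)}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\sE}{\mathsf E}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fM}{\mathfrak M}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{remark*}{Remark}

\begin{document}

\title[Generalised Euler characteristics and $p$-adic heights]{Generalised Euler characteristics of Selmer groups and $p$-adic heights}
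\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an abelian variety over a number field $F$, ordinary at an odd prime $p$, and let $F_\infty$ be an admissible $p$-adic Lie extension of $F$. We compute the generalised Euler characteristic of $\Si$ whenever it is finite. For pro-$p$ extensions no hypothesis is needed, and in general we assume only that $\Si$ is cotorsion. Under the latter assumption we also decide when the Euler characteristic is finite. For extensions cut out by pure Hodge--Tate representations this happens if and only if it happens over the cyclotomic $\Zp$-extension. For mixed extensions, such as Kummer towers of points, we give an exact criterion in terms of $p$-adic heights, and an explicit example shows that the equivalence can then fail.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of the main results}

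When an abelian variety has infinitely many rational points, the usual Euler characteristic of its Selmer group over a $p$-adic Lie extension is in general undefined. Zerbes \cite{Z1}, developing an idea of \cite{CSS}, replaced it by a generalised Euler characteristic, and calculated this invariant for elliptic curves under several finiteness hypotheses. In this paper we determine what remains true without them.

Let $F$ be a number field, $p$ an odd prime and $\Fc$ the cyclotomic $\Zp$-extension of $F$. A Galois extension $F_\infty\supset\Fc$ of $F$ is \emph{admissible} if only finitely many primes ramify in it and $\Sigma=\Gal(F_\infty/F)$ is a $p$-adic Lie group without $p$-torsion. Put $H=\Gal(F_\infty/\Fc)$ and $\Gamma=\Sigma/H$. For a prime $v$ of $F$ we fix a prime $w$ of $F_\infty$ above it, with decomposition groups $\Sigma_w$ and $H_w$. Let $\fM$ be the set of $v\nmid p$ with infinite inertia group in $\Sigma$.

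Let $A$ be an abelian variety over $F$, with Euler factors $L_v(A,s)$. We call $A$ \emph{ordinary at $p$} if it has potentially good ordinary reduction at each $v\mid p$, and we then write $D_v$ for the $p$-power torsion of the reduction. The Pontryagin dual of the $p$-primary Selmer group $\Sel(A/L)$ is denoted by $\cC(A/L)$.

The main theorem of \cite{Z1} concerns an elliptic curve $A$ with good ordinary reduction above $p\geq5$. It assumes that $\Sha(A/F)(p)$ is finite, that $\cC(A/F_\infty)$ lies in the category $\fM_H(\Sigma)$ of \cite{CFKSV}, and that the following conditions hold.
\begin{itemize}
\item (Fin$_{glob}$) All the groups $H^i(H,\Ap(F_\infty))$ are finite.
\item (Fin$_{loc}$) All the groups $H^i(H_w,D_v(\Fiw))$, for $v\mid p$, are finite.
\end{itemize}
Its conclusion has two parts. The first is the \emph{equivalence}: $\Si$ has finite generalised Euler characteristic if and only if $\Sc$ has. The second is the \emph{formula}
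\begin{equation}\label{formula}
\chi\big(\Sigma,\Si\big)=\chi\big(\Gamma,\Sc\big)\times\Big|\prod_{v\in\fM}L_v(A,1)\Big|_p .
\end{equation}

Later work has mostly concerned the formula, in the form of an identity of Akashi series. For elliptic curves with $\cC(A/F_\infty)\in\fM_H(\Sigma)$, this identity was proved without the finiteness hypotheses by Zerbes \cite{Z2} when $\Fiw$ contains the unramified $\Zp$-extension for all $v\mid p$, and by Lim \cite[Proposition 4.11]{Li2} when $\Sigma$ is pro-$p$. Both allow multiplicative reduction. Lim \cite{Li1} also showed that the Akashi series can be defined under torsion hypotheses alone. Kubo and Taguchi \cite{KT} obtained the conclusions of \cite{Z1} for a class of radical extensions, and \cite{DKLL} proves a function field analogue assuming (Fin$_{glob}$).

Our first result treats the formula for every admissible extension. Identify $\Lambda(\Gamma)$ with $\Zp[[T]]$. If $\cC(A/\Fc)$ is torsion, let $\fc$ be its characteristic series and $\fc^*$ the first non-zero coefficient of $\fc$.

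\begin{thm}\label{thmA}
Let $A$ be ordinary at $p$ and let $F_\infty/F$ be admissible. Assume either that $\Sigma$ is pro-$p$ or that $\cC(A/F_\infty)$ is $\Lambda(\Sigma)$-torsion. If $\Si$ has finite generalised $\Sigma$-Euler characteristic, then $\cC(A/F_\infty)$ and $\cC(A/\Fc)$ are both torsion, and
\[
\chi\big(\Sigma,\Si\big)=|\fc^*|_p^{-1}\times\Big|\prod_{v\in\fM}L_v(A,1)\Big|_p .
\]
In particular \eqref{formula} holds whenever both of its sides are defined.
\end{thm}

The underlying identity of Akashi series, Theorem~\ref{akashi}, holds for abelian varieties with arbitrary reduction.

Our main concern is the equivalence. Proposition~\ref{criterion} gives a necessary and sufficient condition for finiteness over an arbitrary admissible extension, and the next two theorems make it explicit. Consider the following conditions.
\begin{itemize}
\item (G) All the groups $H^i(\Sigma,\Ap(F_\infty))$ are finite.
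\item (L) For each $v\mid p$, either the adjoint representation of $\Gal(\bar F_v/F_v)$ on $\Lie\Sigma_w$ is Hodge--Tate, or all the groups $H^i(\Sigma_w,D_v(\Fiw))$ are finite.
\end{itemize}

\begin{thm}\label{thmB}
Let $A$ be ordinary at $p$ and let $F_\infty/F$ be admissible.
\begin{enumerate}
\item[(i)] Suppose that $H^1(\Sigma,\Ap(F_\infty))$ is finite. If $\Si$ has finite generalised Euler characteristic, then so has $\Sc$.
\item[(ii)] Suppose that $\cC(A/F_\infty)$ is torsion and that \textup{(G)} and \textup{(L)} hold. Then $\Si$ has finite generalised Euler characteristic if and only if $\Sc$ has, and in this case \eqref{formula} holds.
\item[(iii)] Conditions \textup{(G)} and \textup{(L)} hold if $F_\infty$ lies in the splitting field of a representation of $\Gal(\bar F/F)$ which is Hodge--Tate above $p$ and is either semisimple or a direct sum of pure representations.
\end{enumerate}
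\end{thm}

Modules in $\fM_H(\Sigma)$ are torsion, and (Fin$_{glob}$) and (Fin$_{loc}$) imply (G) and (L). Hence (ii) contains the main theorem of \cite{Z1}. Part (iii) applies to the \'etale cohomology of every smooth proper variety. Unlike \cite[Theorem 1.2]{Z1}, it then needs neither reductivity nor a parity condition on the Frobenius weights at $p$.

Condition (G) fails in a case which is natural in positive rank, namely when $F_\infty$ contains all $p$-power division points of a point of $A(F)$ of infinite order. To treat such fields, we say that a representation of $\Gal(\bar F/F)$ is \emph{of geometric type} if it is Hodge--Tate above $p$ and has a finite increasing filtration whose $k$th graded piece is semisimple and pure of weight $k$. We say that $F_\infty$ is of geometric type if it lies in the splitting field of such a representation. The rational Tate modules of $1$-motives are of geometric type, and conjecturally so is the \'etale cohomology of any variety.

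Let $V$ be the rational Tate module of $A$, let $A^t$ be the dual of $A$, and for a number field $L\supset F$ let $\cS(A/L)=T_p\Sel(A/L)\otimes\Qp\subset H^1(L,V)$. Each continuous homomorphism $\psi:\Gal(\bar L/L)\to\Qp$ gives a $p$-adic height pairing $\langle\ ,\ \rangle_\psi$ on $\cS(A/L)\times\cS(A^t/L)$. Put
\[
N(L)=\ker\big(\cS(A/L)\to H^1(F_\infty,V)\big),\qquad n=\dim N(F).
\]
Let $m$ be the dimension of the space of linear forms on $\cS(A^t/F)$ spanned by the $\langle x,\cdot\,\rangle_\psi$. Here $L$ runs over the finite Galois extensions of $F$ in $F_\infty$, $x$ over $N(L)$, and $\psi$ over $\Hom_{cts}(\Gal(F_\infty/L),\Qp)$.

\begin{thm}\label{thmC}
Let $A$ be ordinary at $p$, let $F_\infty/F$ be admissible and of geometric type, and assume that $\cC(A/F_\infty)$ is torsion. Then $\Si$ has finite generalised $\Sigma$-Euler characteristic if and only if $\cC(A/\Fc)$ is torsion and
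\[
\ord_{T=0}\fc-\dim\cS(A/F)=n-m .
\]
\end{thm}

In Corollary~\ref{kummer} we deduce finiteness, and hence \eqref{formula}, for many Kummer towers. The criterion also shows that the equivalence is false in general.

\begin{thm}\label{thmD}
Let $F=\QQ(\sqrt{-2})$ and $p=5$, and let $E$ be the curve $y^2=x^3-49x$. Let $F_\infty$ be generated over the $\ZZ_5^2$-extension of $F$ by all $5$-power division points of $(25,120)$. Then $E$ has good ordinary reduction at $5$, the group $\Sha(E/F)(5)$ is finite, $F_\infty$ is admissible and of geometric type, and $\cC(E/F_\infty)$ is torsion. The group $\Sel(E/\Fc)$ has finite generalised Euler characteristic, but $\Sel(E/F_\infty)$ does not.
\end{thm}

\begin{remark*}
Two points are left open. First, we do not prove the conjecture that $\cC(A/F_\infty)$ is always torsion. For pro-$p$ extensions, Theorem~\ref{thmA} shows that this hypothesis is necessary for finiteness. Secondly, when $H^1(\Sigma,\Ap(F_\infty))$ is infinite, we do not decide whether finiteness over $F_\infty$ always implies finiteness over $\Fc$. A counterexample would contradict the finiteness of $\Sha(A/F)(p)$ or the non-degeneracy of the cyclotomic height.
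\end{remark*}

We carry out the descent from $F_\infty$ to $\Fc$ with Selmer complexes, in the spirit of \cite{Ne}, \cite{FK} and \cite{BV}. The error terms are the groups in (Fin$_{glob}$) and (Fin$_{loc}$), which we allow to be infinite. A trace argument shows that their characteristic series always cancel, and Sen's theorem shows that in the Hodge--Tate case they are semisimple at $T=0$. The remaining obstruction is a connecting map, which we identify with the height pairings.

\subsection{Notation}

Representations are continuous and on finite-dimensional $\Qp$-vector spaces, and cohomology is continuous. A representation of $\Gal(\bar F/F)$ is \emph{pure of weight $k$} if, for almost all $v$, it is unramified at $v$ and the eigenvalues of geometric Frobenius are algebraic with all complex absolute values $(Nv)^{k/2}$. Thus $V$ is pure of weight $-1$.

Let $g=\dim A$ and $G_v=\Gal(\bar F_v/F_v)$, and let $\Gamma_v$ be the image of $G_v$ in $\Gamma$. We fix a topological generator $\gamma=1+T$ of $\Gamma$. The Lie algebras of $\Sigma,H,\Sigma_w,H_w$ are $\fg,\fh,\fg_w,\fh_w$.

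For a discrete $p$-primary module $Y$ with Pontryagin dual $Y^\vee$, put $V_pY=\Hom_{\Zp}(Y^\vee,\Qp)$. This functor is exact. If $Y$ is cofinitely generated over $\Zp$ and is acted on by a compact $p$-adic Lie group $G$, then $H^i(G,Y)$ is cofinitely generated over $\Zp$ and $V_pH^i(G,Y)=H^i(G,V_pY)$.

Throughout, $F_\infty/F$ is admissible. The reduction of $A$ is arbitrary until Section~\ref{seccriterion}, unless we say otherwise.

\section{Preliminaries}

\subsection{The Selmer group}

Fix a finite set $S$ of finite primes of $F$ which includes those above $p$, those of bad reduction and those ramified in $F_\infty$. For $F\subset M\subset F_\infty$, let $G_S(M)$ be the Galois group of the maximal extension of $M$ unramified outside $S$ and infinity.

For $v\nmid p$ put $D_v=\Ap$. For $v\mid p$ let $D_v$ be the largest quotient of $\Ap$ by a divisible $G_v$-submodule on which inertia acts through a finite group \cite[\S4]{CG}. For potentially good reduction this is the $p$-power torsion of the reduction, as in the introduction. Since the Hodge--Tate weight $0$ has multiplicity $g$ in $V$, we always have $\cork_{\Zp}D_v\leq g$ for $v\mid p$.

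If $\Fc\subset M\subset F_\infty$, then by Kummer theory and \cite[Propositions 4.3 and 4.8]{CG} the group $\Sel(A/M)$ is the kernel of
\[
\lambda(M):H^1(G_S(M),\Ap)\longrightarrow\bigoplus_{v\in S}\varinjlim_L\bigoplus_{u\mid v}H^1(L_u,D_v),
\]
where $L$ runs over the finite extensions of $F$ in $M$. The corresponding local groups vanish in degrees $\geq2$, and the global ones in degrees $\geq 3$. It is standard that for $M=F_\infty$ all these groups are cofinitely generated over $\Lambda(\Sigma)$. We put
\[
W=V_p\big(\Ap(F_\infty)\big),\qquad W_v=V_p\big(D_v(\Fiw)\big),\qquad I_v=\Ind_{\Sigma_w}^\Sigma D_v(\Fiw),
\]
where induction is defined by locally constant functions. By Shapiro's lemma,
\begin{equation}\label{shapiro}
\begin{aligned}
H^i(H,I_v)&=\Ind_{\Gamma_v}^\Gamma H^i(H_w,D_v(\Fiw)),\\
H^i(\Sigma,I_v)&=H^i(\Sigma_w,D_v(\Fiw)).
\end{aligned}
\end{equation}

\subsection{Three standard theorems}

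Let $G$ be a pro-$p$ $p$-adic Lie group and $Z$ a closed normal subgroup, with $G$ and $G/Z$ torsion-free. For a cofinitely generated $\Lambda(G)$-module $X$ we have
\begin{equation}\label{howson}
\cork_{\Lambda(G)}X=\sum_i(-1)^i\cork_{\Lambda(G/Z)}H^i(Z,X).
\end{equation}
For $Z=G$ this is Howson's formula \cite[Theorem 1.1]{Ho}, and the general case follows from the Hochschild--Serre spectral sequence.

\emph{Lazard's theorem} \cite[V.2.4.10]{La} states that if $Y$ is a representation of a compact $p$-adic Lie group $G$, then $G$ acts on $H^i(\Lie G,Y)$ through a finite quotient, and $H^i(G,Y)=H^i(\Lie G,Y)^G$. This identification is functorial and respects cup products.

\emph{Sen's theorem} \cite{Se} states that inertia acts through a finite quotient on a Hodge--Tate representation of a $p$-adic field all of whose weights are $0$.

\subsection{Generalised Euler characteristics}

Let $Y$ be a cofinitely generated $\Lambda(\Gamma)$-module and $\phi_Y:Y^\Gamma\to Y_\Gamma$ the natural map. If $Y$ is cotorsion, let $\ch(Y)$ be the characteristic series of $Y^\vee$, and let $Y_0$ be the largest subspace of $V_pY$ on which $T$ is nilpotent. The functor $Y\mapsto Y_0$ is exact, and $Y_0=0$ if and only if $Y^\Gamma$ is finite. Define the \emph{defect}
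\[
\delta(Y)=\dim TY_0=\ord_{T=0}\ch(Y)-\cork_{\Zp}Y^\Gamma .
\]
If $Y$ is not cotorsion, put $\delta(Y)=\infty$.

The map $\phi_Y$ has finite kernel and cokernel if and only if $\delta(Y)=0$. Indeed, $Y^\Gamma$ and $Y_\Gamma$ have equal coranks only if $Y$ is cotorsion, and then $V_p\phi_Y$ is the map $\ker T\to\coker T$ for the space $Y_0$. When $\delta(Y)=0$, the structure theorem gives
\begin{equation}\label{leading}
\#\ker\phi_Y/\#\coker\phi_Y=|\ch(Y)^*|_p^{-1},
\end{equation}
where $*$ denotes the leading coefficient at $T=0$; see \cite[Lemma 2.11]{Z1}.

Now let $X$ be a cofinitely generated $\Lambda(\Sigma)$-module. The groups $H^i(H,X)$ are cofinitely generated over $\Lambda(\Gamma)$ and vanish for $i>\dim H$, and there are exact sequences
\begin{equation}\label{HS}
0\to H^{i-1}(H,X)_\Gamma\to H^i(\Sigma,X)\to H^i(H,X)^\Gamma\to0 .
\end{equation}
The maps $\phi_i=\phi_{H^i(H,X)}$ therefore induce differentials $H^i(\Sigma,X)\to H^{i+1}(\Sigma,X)$. Let $\mathfrak H_i$ be the homology groups of the resulting complex.

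\begin{definition}[\cite{Z1}, \cite{CSS}]
We say that $X$ has \emph{finite generalised Euler characteristic} if every $\mathfrak H_i$ is finite, and we then put $\chi(\Sigma,X)=\prod_i(\#\mathfrak H_i)^{(-1)^i}$. If every $H^i(H,X)$ is cotorsion, the \emph{Akashi series} of $X$ is $f_X=\prod_i\ch(H^i(H,X))^{(-1)^i}$, taken modulo $\Lambda(\Gamma)^\times$.
\end{definition}

\begin{lem}\label{defect}
The module $X$ has finite generalised Euler characteristic if and only if $\delta(H^i(H,X))=0$ for all $i$. In this case $\chi(\Sigma,X)=|f_X^*|_p^{-1}$, and if $\Sigma$ is pro-$p$ then $X$ is cotorsion.
\end{lem}

\begin{proof}
From \eqref{HS} we get exact sequences $0\to\coker\phi_{i-1}\to\mathfrak H_i\to\ker\phi_i\to0$. This proves the first assertion. The second follows from \eqref{leading}, and the third from \eqref{howson} with $Z=H$.
\end{proof}

\subsection{A vanishing criterion for Akashi series}

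Akashi series of modules of finite rank over $\Zp$ are shown to be trivial in \cite[Lemma 4.5]{CSS} and \cite[Proposition 2.3]{Z2}, under conditions on the group; see also \cite[\S4.3]{FK}. We impose a condition on the module instead.

\begin{prop}\label{trace}
Let $Y$ be a representation of a compact $p$-adic Lie group $G$, and let $Z$ be a closed normal subgroup. Assume that the restriction of $Y$ to any open subgroup of $Z$ has no trivial Jordan--H\"older factor. Then the virtual representation $\sum_i(-1)^iH^i(Z,Y)$ of $G/Z$ is zero.
\end{prop}

\begin{proof}
Put $\fz=\Lie Z$. By Lazard's theorem, $H^i(Z,Y)$ is cut out of $H^i(\fz,Y)$ by averaging over a finite quotient of $Z$. So it suffices to show that every $s\in G$ has trace zero on $\sum(-1)^iH^i(\fz,Y)$. Computed on the complex $\Hom(\bigwedge^\bullet\fz,Y)$, this trace is
\[
\tr(s\mid Y)\cdot\det\big(1-\Ad(s^{-1})\mid\fz\big).
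\]
Suppose that the determinant is non-zero. Then the map $z\mapsto s^{-1}zsz^{-1}$ from $Z$ to itself has invertible derivative at $1$, so its image contains an open subgroup $Z'$. Every element of $sZ'$ is thus conjugate to $s$. Hence
\[
\tr(su\mid Y)=\epsilon(u)\tr(s\mid Y)\qquad\text{for all }u\in\Qp[Z'],
\]
where $\epsilon$ is the augmentation. The annihilator of a Jordan--H\"older factor of $Y|_{Z'}$ is a maximal two-sided ideal other than $\ker\epsilon$, so it contains an element of augmentation $1$. A suitable product $u$ of such elements kills $Y$. Therefore $\tr(s\mid Y)=0$.
\end{proof}

\begin{cor}\label{globalone}
The $\fh$-module $W$ is semisimple with $W^\fh=0$, and $f_{\Ap(F_\infty)}=1$.
\end{cor}

\begin{proof}
An open subgroup of $H$ has fixed field $L^{\mathrm{cyc}}$ for some number field $L$. By Faltings \cite{Fa}, $V$ is semisimple for $\Gal(\bar L/L)$, hence for its normal subgroup $\Gal(\bar L/L^{\mathrm{cyc}})$. By Ribet \cite{Ri}, $\Ap(L^{\mathrm{cyc}})$ is finite. Thus $W$ is semisimple without invariants for every open subgroup of $H$, and Proposition~\ref{trace} applies.
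\end{proof}

\section{Local results}

\subsection{The local factors}

For $v\in S$, the groups $H^i(H,I_v)$ are cofinitely generated over $\Zp$ by \eqref{shapiro}. Define
\[
e_v=\ch(I_v^H)/f_{I_v}=\prod_{i\geq1}\ch\big(H^i(H,I_v)\big)^{(-1)^{i+1}} .
\]
The first lemma is a version for abelian varieties of the calculation in \cite[Lemma 2.14]{Z1}.

\begin{lem}\label{away}
Let $v\in S$ be prime to $p$. Then $H^i(H,I_v)_0=0$ for all $i$. If $v\notin\fM$ then $e_v=1$, and if $v\in\fM$ then $|e_v(0)|_p^{-1}=|L_v(A,1)|_p$.
\end{lem}

\begin{proof}
The group $I_v^\Sigma=\Ap(F_v)$ is finite, so $(I_v^H)_0=0$. If $v\notin\fM$, then $H_w$ is finite of order prime to $p$, and the higher cohomology vanishes.

Let $v\in\fM$. A Sylow $p$-subgroup of $\Gal(\bar F_v/\Fc_w)$ is isomorphic to $\Zp$ and has infinite image in $H_w$, so $\Gal(\bar F_v/\Fiw)$ has order prime to $p$. Hence $H^i(H_w,\Ap(\Fiw))=H^i(\Fc_w,\Ap)$, which is zero for $i\geq2$.

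Let $\mathcal I\subset G_v$ be the inertia group. The maximal unramified extension of $\Fc_w$ has degree prime to $p$, so the $\Gamma_v$-cohomology of $H^1(\Fc_w,\Ap)$ is the $G_v/\mathcal I$-cohomology of $H^1(\mathcal I,\Ap)=\Ap(-1)_{\mathcal I}$. By the Weil pairing, the dual of the last module is $(T_pA^t)^{\mathcal I}$. On this lattice the geometric Frobenius $\varphi$ satisfies $\det(1-\varphi)=L_v(A,1)^{-1}$, which is non-zero because $A^t(F_v)$ has finite torsion. Thus $H^1(H,I_v)$ has finite $\Gamma$-cohomology, with Euler characteristic $|L_v(A,1)|_p$. Now apply \eqref{leading}.
\end{proof}

\begin{lem}\label{atp}
Let $v\mid p$ be a prime of potentially good reduction. Then $I_v^H$ is finite and $e_v=1$.
\end{lem}

\begin{proof}
A finite extension of $\Fc_w$ has finite residue field. So every open subgroup of $H_w$ contains an element acting on $W_v$ as a positive power of the Frobenius of the reduction. By Weil's theorem, $1$ is not an eigenvalue of this element. Hence $W_v^{H_w}=0$, and Proposition~\ref{trace} applies to $H_w\subset\Sigma_w$ and $W_v$. Inducing from $\Gamma_v$ to $\Gamma$ gives $f_{I_v}=1$.
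\end{proof}

\subsection{The Hodge--Tate case}

\begin{lem}\label{jordan}
Let $v\mid p$, and let $Y$ be a representation of $\Gamma$ which is Hodge--Tate as a representation of $G_v$. Then $\ker T^2=\ker T$ on $Y$.
\end{lem}

\begin{proof}
The subrepresentation $\ker T^2$ is unipotent and Hodge--Tate, so its weights are $0$. By Sen's theorem the inertia subgroup of $\Gamma$, which is open, acts on it through a finite group. A unipotent matrix of finite order is the identity.
\end{proof}

\begin{prop}\label{HT}
Let $v\mid p$ be a prime of potentially good reduction such that $\fg_w$ is a Hodge--Tate representation of $G_v$. Then
\begin{enumerate}
\item[(i)] $T$ kills $H^i(H,I_v)_0$ for all $i$;
\item[(ii)] $H^1(\fg_w,W_v)=0$, and consequently $H^1(H,I_v)_0=0$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By Lazard's theorem, $H^i(H_w,W_v)$ is a subquotient of the Hodge--Tate representation $\Hom(\bigwedge^i\fh_w,W_v)$. As a representation of $\Gamma_v$, the space $V_pH^i(H,I_v)$ is a sum of copies of $H^i(H_w,W_v)$. So Lemma~\ref{jordan} applies.

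(ii) It is enough to prove that $H^1(G,W_v)=0$ for all small open subgroups $G$ of $\Sigma_w$. We may therefore assume that $\rho:G\to\GL(W_v)$ is unramified. Let $\varphi\in G$ be a Frobenius element. No eigenvalue of $\rho(\varphi)$ is a root of unity.

A cocycle $c$ defines a homomorphism $r=(c,\rho):G\to W_v\rtimes\GL(W_v)$. Let $\fg'\subset W_v\oplus\End(W_v)$ be the Lie algebra of its image. As a quotient of $\fg_w$, it is Hodge--Tate. An element $\tau$ of the inertia group acts on it by
\[
(u,y)\longmapsto(u-y\,c(\tau),\,y).
\]
This action is unipotent, so all the Hodge--Tate weights of $\fg'$ are $0$. By Sen's theorem the action is trivial, that is, $y\,c(\tau)=0$ for all $(u,y)\in\fg'$. Take $(u,y)$ to be the logarithm of a suitable positive power of $r(\varphi)$. Then $y$ is invertible, so $c(\tau)=0$. Thus $c$ is unramified, and it is a coboundary because $\rho(\varphi)-1$ is invertible.

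It follows that $H^1(\Sigma,I_v)$ is finite, and hence so is its quotient $H^1(H,I_v)^\Gamma$.
\end{proof}

\section{Global results}

\subsection{Descent}

For an abelian group $D$, let $\cF(D)$ be the group of locally constant functions $\Sigma\to D$, with $\Sigma$ acting by right translation. If $D$ is a module over a group mapping to $\Sigma$, that group acts on $\cF(D)$ by $(\sigma f)(x)=\sigma f(\sigma^{-1}x)$, and the two actions commute. Using continuous cochains, define complexes of $\Sigma$-modules
\begin{align*}
\cK&=\Cone\Big(C^\bullet\big(G_S(F),\cF(\Ap)\big)\to\bigoplus_{v\in S}C^\bullet\big(G_v,\cF(D_v)\big)\Big)[-1],\\
\cE&=\Cone\Big(C^\bullet\big(\Sigma,\cF(\Ap(F_\infty))\big)\to\bigoplus_{v\in S}C^\bullet\big(\Sigma_w,\cF(D_v(\Fiw))\big)\Big)[-1].
\end{align*}
Inflation embeds $\cE$ in $\cK$, and we put $\cQ=\cK/\cE$. Every term of these three complexes has the form $\cF(D)$, so is acyclic for each closed subgroup $U$ of $\Sigma$. Hence $0\to\cE^U\to\cK^U\to\cQ^U\to0$ is exact, and for each of the three complexes $\cX$ there is a spectral sequence
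\begin{equation}\label{ss}
H^i(U,H^j(\cX))\Rightarrow H^{i+j}(\cX^U).
\end{equation}

By Shapiro's lemma, the global and local parts of $\cK^U$ compute Galois cohomology over the fixed field of $U$. In particular $\cK^H$ is the complex $\cK$ attached to $\Fc/F$. The global and local parts of $\cE$ have cohomology only in degree $0$, equal to $\Ap(F_\infty)$ and $\bigoplus I_v$ respectively. Thus there is a long exact sequence
\begin{equation}\label{seqE}
\cdots\to H^j(\cE^U)\to H^j(U,\Ap(F_\infty))\to\bigoplus_{v\in S}H^j(U,I_v)\to H^{j+1}(\cE^U)\to\cdots .
\end{equation}

Passing from $\cK$ to $\cQ$ removes exactly the degree $0$ cohomology of the global and local parts. Therefore $H^1(\cQ)=\Si$, the group $H^2(\cQ)=H^2(\cK)$ is an extension of $H^2(G_S(F_\infty),\Ap)$ by $\coker\lambda(F_\infty)$, and $\cQ$ has no other cohomology. By \eqref{ss} we obtain an exact sequence
\begin{equation}\label{seqQ}
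0\to H^1(\cE^U)\to H^1(\cK^U)\to\Si^U\to H^2(\cE^U)\to H^2(\cK^U).
\end{equation}
Finally, if $U\subset H$ has fixed field $M$, the definition of $\cK$ gives an exact sequence
\begin{equation}\label{seqK}
0\to H^0(\cK^U)\to\Ap(M)\to\bigoplus_{v\in S}I_v^U\to H^1(\cK^U)\to\Sel(A/M)\to0 .
\end{equation}

Versions of the next proposition are well known, and we follow the usual argument; compare \cite[Theorem 7.2]{HV}, \cite[\S3]{Li1} and \cite[\S4]{DKLL}.

\begin{prop}\label{surj}
If $\cC(A/F_\infty)$ is torsion, then $H^j(\cK)=H^j(\cQ)=0$ for $j\geq2$.
\end{prop}

\begin{proof}
Only $j=2$ needs proof. Let $U=\Gal(F_\infty/L)$ be an open pro-$p$ subgroup and $\Lambda=\Lambda(U)$. By \eqref{howson}, \eqref{ss} and Tate's global and local Euler characteristic formulae,
\begin{align*}
\sum_j(-1)^j\cork_{\Lambda}H^j(\cK)&=\sum_j(-1)^j\cork_{\Zp}H^j(\cK^U)\\
&=-g[L:\QQ]+\sum_{v\mid p}\sum_{u\mid v}[L_u:\Qp]\cork_{\Zp}D_v\ \leq\ 0 .
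\end{align*}
Each $I_v$ is cotorsion because $\Sigma_w$ is infinite. So $H^0(\cK)$ and $H^1(\cK)$ are cotorsion, by \eqref{seqK} for the trivial subgroup. The inequality shows that $H^2(\cK)$ is cotorsion too.

The Cassels--Poitou--Tate sequence gives
\[
0\to\coker\lambda(F_\infty)\to\mathfrak S^\vee\to H^2(G_S(F_\infty),\Ap)\to0,
\]
where $\mathfrak S$ is a submodule of $H^1_{\mathrm{Iw}}=\varprojlim_{L'} H^1(G_S(L'),T_pA^t)$, the limit being over the finite layers of $F_\infty$. Hence $\mathfrak S$ is torsion, and it remains to show that $H^1_{\mathrm{Iw}}$ is torsion-free. Jannsen's spectral sequence \cite{Ja2} gives an exact sequence
\[
0\to\Ext^1_\Lambda\big(A^t_{p^\infty}(F_\infty)^\vee,\Lambda\big)\to H^1_{\mathrm{Iw}}\to\Hom_\Lambda\big(H^1(G_S(F_\infty),A^t_{p^\infty})^\vee,\Lambda\big).
\]
The last term is torsion-free. The first vanishes by \cite[Corollary 2.6]{Ja1}, since $A^t_{p^\infty}(F_\infty)^\vee$ is finitely generated over $\Zp$, and is finite by \cite{Ri} when $\dim\Sigma=1$.
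\end{proof}

\subsection{Calculation of the Euler characteristic}

By \eqref{seqE}, the groups $H^j(\cE^H)$ are cofinitely generated over $\Zp$. So \eqref{seqQ} and \eqref{seqK} show, with no hypothesis, that
\begin{equation}\label{sameranks}
\cork_{\Lambda(\Gamma)}\Si^H=\cork_{\Lambda(\Gamma)}\Sc .
\end{equation}

\begin{thm}\label{akashi}
Let $A$ be any abelian variety over $F$ such that $\cC(A/F_\infty)$ and $\cC(A/\Fc)$ are torsion. Then
\begin{equation}\label{higher}
H^i(H,\Si)\cong H^{i+2}(\cE^H)\qquad(i\geq1),
\end{equation}
the Akashi series of $\Si$ is defined, and $f_{\Si}=\fc\prod_{v\in S}e_v$.
\end{thm}

\begin{proof}
Proposition~\ref{surj} and \eqref{ss} give $H^{i+1}(\cQ^H)=H^i(H,\Si)$. The same proposition for $\Fc/F$ gives $H^j(\cK^H)=0$ for $j\geq2$. This proves \eqref{higher}, and together with \eqref{sameranks} it shows that the Akashi series is defined.

For a complex $\cX$, write $\ch(\cX)=\prod_j\ch(H^j(\cX))^{(-1)^{j+1}}$. Then
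\[
f_{\Si}=\ch(\cQ^H)=\ch(\cK^H)/\ch(\cE^H).
\]
Since $\Ap(\Fc)$ is finite, \eqref{seqK} gives $\ch(\cK^H)=\fc\prod_v\ch(I_v^H)$. By \eqref{seqE} and Corollary~\ref{globalone}, we have $\ch(\cE^H)=\prod_vf_{I_v}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Both duals are torsion by Lemma~\ref{defect} and \eqref{sameranks}. The formula follows from Lemma~\ref{defect}, Theorem~\ref{akashi} and Lemmas~\ref{away} and~\ref{atp}.
\end{proof}

\subsection{Calculation of the defects}\label{seccriterion}

From now on $A$ is ordinary at $p$. Put $\sE^j=H^j(\cE^H)_0$. By \eqref{seqE} and Lemma~\ref{away}, there are exact sequences
\begin{equation}\label{seqE0}
\cdots\to\bigoplus_{v\mid p}H^{j-1}(H,I_v)_0\to\sE^j\to H^j(H,\Ap(F_\infty))_0\to\bigoplus_{v\mid p}H^{j}(H,I_v)_0\to\cdots .
\end{equation}
Let
\[
\theta:V_pH^2(\cE^\Sigma)\longrightarrow V_pH^2(\cK^\Sigma)
\]
be the map induced by inflation. Together with Lemma~\ref{defect} and \eqref{sameranks}, the following proposition decides the finiteness of the generalised Euler characteristic whenever $\cC(A/F_\infty)$ is torsion.

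\begin{prop}\label{criterion}
Assume that $\cC(A/\Fc)$ is torsion. Then there is an exact sequence
\begin{equation}\label{fourterm}
0\to\sE^1\to\Sc_0\to\big(\Si^H\big)_0\to\sE^2\to0,
\end{equation}
and
\[
\delta\big(\Si^H\big)=\delta\big(\Sc\big)+\dim T\sE^2+\rank\theta-\dim\sE^1 .
\]
If $\cC(A/F_\infty)$ is also torsion, then $\delta\big(H^i(H,\Si)\big)=\dim T\sE^{i+2}$ for $i\geq1$.
\end{prop}

\begin{proof}
By Lemmas~\ref{away} and~\ref{atp}, $(I_v^H)_0=0$ for all $v\in S$. So \eqref{seqK} gives $H^1(\cK^H)_0=\Sc_0$. As $H^2(\cK^H)=0$, the sequence \eqref{fourterm} follows from \eqref{seqQ} with $U=H$.

For $\cX=\cE$ or $\cK$, the group $H^0(\cX^H)$ is finite, and there are exact sequences
\[
0\to H^{j-1}(\cX^H)_\Gamma\to H^j(\cX^\Sigma)\to H^j(\cX^H)^\Gamma\to0 .
\]
The invariants and coinvariants of a cotorsion module have the same $\Zp$-corank. Hence
\begin{gather*}
\cork H^1(\cK^\Sigma)=\cork\Sc^\Gamma,\\
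\cork H^2(\cE^\Sigma)-\cork H^1(\cE^\Sigma)=\dim(\sE^2)^\Gamma .
\end{gather*}
Now \eqref{seqQ} with $U=\Sigma$ gives
\[
\cork\Si^\Sigma=\cork\Sc^\Gamma+\dim(\sE^2)^\Gamma-\rank\theta .
\]
Subtracting this from the value of $\dim(\Si^H)_0$ given by \eqref{fourterm} proves the formula. The last assertion follows from \eqref{higher}.
\end{proof}

\section{Finiteness of the Euler characteristic}

\subsection{The pure case}

\begin{proof}[Proof of Theorem~\ref{thmB}]
(i) The module $\cC(A/\Fc)$ is torsion by Lemma~\ref{defect} and \eqref{sameranks}. The hypothesis and \eqref{HS} give $H^1(H,\Ap(F_\infty))_0=0$, so $\sE^1=0$ by \eqref{seqE0} and Lemma~\ref{atp}. By \eqref{fourterm}, $\Sc_0$ embeds in $(\Si^H)_0$, which is killed by $T$.

(ii) By \eqref{sameranks} we may assume that $\cC(A/\Fc)$ is torsion, since otherwise neither Euler characteristic is finite. Condition (G) gives $H^j(H,\Ap(F_\infty))_0=0$ for all $j$, so
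\[
\sE^j\cong\bigoplus_{v\mid p}H^{j-1}(H,I_v)_0 .
\]
If $v$ satisfies the second alternative in (L), its summand is zero. If it satisfies the first, its summand is killed by $T$ and vanishes for $j\leq2$, by Lemma~\ref{atp} and Proposition~\ref{HT}. So Proposition~\ref{criterion} shows that $(\Si^H)_0\cong\Sc_0$ and that the higher defects vanish. We conclude by Lemma~\ref{defect} and Theorem~\ref{thmA}.

(iii) Let $Y$ be the given representation. Then $\fg$ is a quotient of the Lie algebra of the image of Galois in $\GL(Y)$, and so is a subquotient of $\End(Y)$. Hence $\fg$ and $\fg_w$ are Hodge--Tate at each $v\mid p$, which gives (L).

If $Y$ is semisimple, then $\fg$ and its ideal $\fh$ are reductive. A semisimple module without invariants over a reductive Lie algebra has no cohomology \cite[Theorem 10]{HS}. So (G) follows from Corollary~\ref{globalone}, Lazard's theorem and \eqref{HS}.

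If $Y=\bigoplus Y_k$ with each $Y_k$ pure, then $\fg$ is a subquotient of $\bigoplus\End(Y_k)$ and is pure of weight $0$. Hence $H^i(\fg,W)$ is pure of weight $-1$. Since $\Sigma$ acts on it through a finite quotient, it is zero.
\end{proof}

\subsection{The mixed case}

Assume that $F_\infty$ is of geometric type. Representations of geometric type are stable under duals, subquotients and tensor products; for the last we use Chevalley's theorem that tensor products of semisimple representations are semisimple in characteristic $0$. The image of Galois in such a representation $Y$ preserves the filtration, so its Lie algebra lies in the part of $\End(Y)$ of weight $\leq0$. Thus $\fg$ is of geometric type, with weights $\leq0$.

Let $\fu\subset\fg$ be the part of weight $\leq-1$. It is stable under $\Sigma$, so it is an ideal. The quotient $\fr=\fg/\fu$ has semisimple adjoint representation, so it is reductive. Since $\End(W)$ has weight $0$, the ideal $\fu$ acts trivially on $W$.

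Weights are used in \cite{CSW} and \cite[\S5]{Z1}, following Serre, to prove that Lie algebra cohomology vanishes. Here they show that it is generated in degree $1$.

\begin{lem}\label{generation}
We have $H^j(\fg,W)=H^{j-1}(\fg,\Qp)\cup H^1(\fg,W)$ for all $j\geq1$, and restriction embeds $H^1(\fg,W)$ in $\Hom(\fu,W)$.
\end{lem}

\begin{proof}
Consider the spectral sequence $E_2^{a,b}=H^a(\fr,H^b(\fu,W))\Rightarrow H^{a+b}(\fg,W)$. The algebra $\fg$ acts trivially on $E_2^{a,b}$, so $\Sigma$ acts through a finite quotient and only the weight $0$ can occur. On the other hand, $E_2^{a,b}$ is a subquotient of $\Hom(\bigwedge^a\fr\otimes\bigwedge^b\fu,W)$. This space has weight $-1$ if $b=0$, and weights $\geq b-1$ in general. Hence $E_2^{a,b}=0$ for $b\neq1$. We obtain an isomorphism of $H^\bullet(\fr,\Qp)$-modules
\[
H^{\bullet+1}(\fg,W)\cong H^\bullet(\fr,Y),\qquad Y=H^1(\fu,W)\subset\Hom(\fu,W),
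\]
which proves the second assertion.

The representation $Y$ is of geometric type with weights $\geq0$. Its part $Y'$ of weight $0$ is a semisimple subrepresentation, and $H^\bullet(\fr,Y/Y')=0$ by the same weight argument. By \cite[Theorem 10]{HS}, it follows that $H^\bullet(\fr,Y)=H^\bullet(\fr,\Qp)\otimes Y^\fr$. This proves the first assertion.
\end{proof}

\begin{prop}\label{semisimple}
The map $V_pH^j(\cE^\Sigma)\to H^j(\Sigma,W)$ is surjective for all $j$ and bijective for $j\leq2$. Moreover $T\sE^j=0$ for all $j$.
\end{prop}

\begin{proof}
Let $v\mid p$. The map $H^\bullet(\fg,W)\to H^\bullet(\fg_w,W_v)$ respects cup products with $H^\bullet(\fg,\Qp)$. It is zero in degree $0$ as $W^\fg=0$, and in degree $1$ by Proposition~\ref{HT}(ii). By Lemma~\ref{generation} it is zero in every degree. By Lazard's theorem, so is the map from $H^j(\Sigma,W)$ to $H^j(\Sigma_w,W_v)=V_pH^j(\Sigma,I_v)$. The target vanishes for $j\leq1$. For $v\nmid p$, all the groups $H^j(\Sigma,I_v)$ are finite by Lemma~\ref{away}. The first assertion now follows from \eqref{seqE} with $U=\Sigma$.

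The representation $H^j(H,W)$ is a subquotient of $\Hom(\bigwedge^j\fh,W)$, so it is Hodge--Tate above $p$. By Lemma~\ref{jordan},
\[
H^j(H,\Ap(F_\infty))_0=H^j(H,W)^\Gamma .
\]
The composite $V_pH^j(\cE^\Sigma)\to H^j(\Sigma,W)\to H^j(H,W)^\Gamma$ is surjective, and it factors through $(\sE^j)^\Gamma$. So by \eqref{seqE0}, the space $\sE^j$ is the sum of $(\sE^j)^\Gamma$ and the image of $\bigoplus_{v\mid p}H^{j-1}(H,I_v)_0$. The latter is killed by $T$, by Proposition~\ref{HT}(i).
\end{proof}

It remains to identify $\theta$. We recall the following facts from \cite[\S9.6 and Chapter 11]{Ne}. As $H^\bullet(F_v,V)=0$ for $v\nmid p$, the space $V_pH^j(\cK^\Sigma)$ is the cohomology $\widetilde H^j_f(F,V)$ of the Selmer complex with Greenberg's local conditions. Because $A$ is ordinary at $p$, we have $\widetilde H^1_f(F,V)=\cS(A/F)$, and global duality gives a perfect pairing
\[
(\ ,\ )_F:\widetilde H^2_f(F,V)\times\cS(A^t/F)\to\Qp .
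\]
For a finite Galois extension $L/F$, the pairing $(\ ,\ )_L$ is invariant under $\Gal(L/F)$ and restricts to $[L:F](\ ,\ )_F$. Up to sign, the height pairing over $L$ is defined by $\langle x,y\rangle_\psi=(\psi\cup x,y)_L$, where $\psi\cup{}$ is the Bockstein map of the deformation $V\otimes(1+\varepsilon\psi)$.

\begin{lem}\label{heights}
We have $\dim\sE^1=\dim H^1(\Sigma,W)=n$ and $\rank\theta=m$.
\end{lem}

\begin{proof}
Let $L\subset F_\infty$ be a finite Galois extension of $F$, and put $\Sigma_L=\Gal(F_\infty/L)$. Proposition~\ref{semisimple} applies to $F_\infty/L$. It turns the inclusion $\cE\subset\cK$ into $\Gal(L/F)$-equivariant maps
\[
\iota_L:H^1(\Sigma_L,W)\to\cS(A/L),\qquad\theta_L:H^2(\Sigma_L,W)\to\widetilde H^2_f(L,V),
\]
compatible with restriction, where $\theta_F=\theta$. The map $\iota_L$ is inflation. So by the inflation--restriction sequence it identifies $H^1(\Sigma_L,W)$ with $N(L)$. Since $\sE^1=(\sE^1)^\Gamma\cong V_pH^1(\cE^\Sigma)$, the first assertion follows.

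All the maps used to define $\iota_L$ and $\theta_L$ commute with cup product by $\psi\in H^1(\Sigma_L,\Qp)$. Hence
\[
(\theta_L(\psi\cup x),y)_L=\langle x,y\rangle_\psi\qquad\text{for }x\in N(L).
\]
For $z\in H^2(\Sigma_L,W)$, let $z'\in H^2(\Sigma,W)$ be the average of $z$ over $\Gal(L/F)$. For $y\in\cS(A^t/F)$ we have $(\theta_Lz,y)_L=[L:F](\theta z',y)_F$. So all the forms in the definition of $m$ lie in the image of $\theta$.

Conversely, for $L$ large the cohomology of $\Sigma_L$ with coefficients in $\Qp$ and in $W$ agrees with that of $\fg$. By Lemma~\ref{generation}, the classes $\psi\cup x$ then span $H^2(\Sigma_L,W)$, so their averages span $H^2(\Sigma,W)$. The forms therefore span the image of $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
By \eqref{sameranks} we may assume that $\cC(A/\Fc)$ is torsion. Propositions~\ref{criterion} and~\ref{semisimple} and Lemma~\ref{heights} show that $\delta(H^i(H,\Si))=0$ for $i\geq1$, and that
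\begin{equation}\label{final}
\delta\big(\Si^H\big)=\delta\big(\Sc\big)+m-n .
\end{equation}
We saw in the proof of Proposition~\ref{criterion} that $\Sc^\Gamma$ has the same corank as $H^1(\cK^\Sigma)$. Thus $\delta(\Sc)=\ord_{T=0}\fc-\dim\cS(A/F)$, and the theorem follows from Lemma~\ref{defect}.
\end{proof}

\begin{cor}\label{kummer}
In the situation of Theorem~\ref{thmC}, suppose that $\Sc$ has finite generalised Euler characteristic. Then $m\geq n$, and $\Si$ has finite generalised Euler characteristic if and only if $m=n$. This is so, and \eqref{formula} holds, in each of the following cases:
\begin{enumerate}
\item[(i)] $\Sha(A/F)(p)$ is finite and $F_\infty$ contains all $p$-power division points of $A(F)$;
\item[(ii)] $\fg/[\fg,\fg]$ has dimension $1$.
\end{enumerate}
\end{cor}

\begin{proof}
The first assertion follows from \eqref{final}, since defects are non-negative. In case (i) we have $N(F)=\cS(A/F)$, so $m\leq\dim\cS(A^t/F)=n$. In case (ii), $H^1(\fg,\Qp)$ is spanned by the cyclotomic class, which is fixed by $\Sigma$. By Lemma~\ref{generation} and averaging, cup product with this class maps $H^1(\Sigma,W)$ onto $H^2(\Sigma,W)$. So again $m=\rank\theta\leq n$.
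\end{proof}

For instance, let $A$ be an elliptic curve without complex multiplication, let $p\geq5$, and let $F_\infty$ be generated by the $p$-power division points of any subgroup of $A(F)$. Then $\fr=\mathfrak{gl}_2$ by Serre's open image theorem. Since $\fg/[\fg,\fg]$ has weight $0$, it is a quotient of $\fr$, so (ii) holds. If the subgroup is infinite, then $n>0$ and (Fin$_{glob}$) fails.

\subsection{Example}

We now prove Theorem~\ref{thmD}. Put $\omega=\sqrt{-2}$ and $F=\QQ(\omega)$. This field has class number $1$, and $5$ and $7$ are inert in it. The curve $E:y^2=x^3-49x$ has complex multiplication by $\ZZ[i]$, in which $5=\fp\bar\fp$, so it has good ordinary reduction at $5$. Consider the points
\[
P=(25,120),\qquad Q=(-9,12\omega),\qquad R=P+Q .
\]
The curve $E$ and its twist $y^2=x^3-196x$ by $F$ have conductors $1568$ and $3136$, and both have analytic rank $1$ \cite{Cr}. By the theorems of Gross--Zagier and Kolyvagin, $E(F)$ has rank $2$ and $\Sha(E/F)(5)$ is finite.

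Write $\langle\ ,\ \rangle_+$ and $\langle\ ,\ \rangle_-$ for the height pairings attached to the cyclotomic and anticyclotomic $\ZZ_5$-extensions of $F$.

\begin{lem}\label{computation}
We have $\langle P,Q\rangle_+=\langle P,P\rangle_-=\langle Q,Q\rangle_-=0$, whereas $\langle P,P\rangle_+$, $\langle Q,Q\rangle_+$ and $\langle P,Q\rangle_-$ are non-zero.
\end{lem}

\begin{proof}
Complex conjugation fixes $P$, sends $Q$ to $-Q$ and multiplies $\langle\ ,\ \rangle_\pm$ by $\pm1$. This gives the three zeros.

Up to normalisation, the pairings are the canonical symmetric pairings of Schneider and Mazur--Tate (see \cite[\S11.3]{Ne}, \cite{Ne93} and \cite{MT}). They are computed as follows \cite[\S2]{MST}. Let $X\in E(F)$ be a non-zero point which has non-singular reduction everywhere on a minimal model and reduces to the origin at $5$. Write $x(X)=a/d^2$ with $a,d\in\ZZ[\omega]$ coprime, and let $\sigma$ be the $5$-adic sigma function. Up to non-zero constants, $\langle X,X\rangle_+$ and $\langle X,X\rangle_-$ are the coefficients of $1$ and $\omega$ in $\log(\sigma(X)/d)\in\QQ_5(\omega)$.

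Our equation is minimal over $\ZZ[\omega]$. Indeed, its discriminant is $2^6 7^6$, so otherwise $E$ would have good reduction at $\omega$, and one of the two conductors above would be odd. In terms of $t=-x/y$ we have $\sigma\in t+t^3\ZZ_5[[t]]$ and $x\in t^{-2}+\ZZ_5[[t]]$. Hence $\sigma(X)^2x(X)\equiv1$ and
\[
\log(\sigma(X)/d)\equiv-\tfrac12\log a\pmod{25}.
\]

Represent a point by a coprime pair $(a,b)$ with $x=a/b$. It has non-singular reduction everywhere if and only if $7\nmid a$ and $\omega\nmid a-b$. In this case its double is represented by the coprime pair
\[
\big((a^2+49b^2)^2,\ 4ab(a^2-49b^2)\big).
\]
The group law gives
\[
2P:\ (337^2,\,120^2),\qquad 2Q:\ (-4225,\,288),\qquad R:\ (56-48\omega,\,1+12\omega),
\]
and these three points have non-singular reduction everywhere. Doubling modulo $25$, we find
\[
4Q:\ (11,0),\qquad 2R:\ (0,-4-3\omega),\qquad 4R:\ (2+4\omega,0).
\]
So $2P$, $4Q$ and $4R$ reduce to the origin at $5$. Modulo $25$ we have $337^2\equiv-6$ and $(2+4\omega)^3\equiv16+20\omega$. The values of $\log a$ for $2P$, $4Q$ and $4R$ are therefore
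\[
5,\qquad 10,\qquad 5+15\omega\pmod{25}.
\]
It follows that $\langle P,P\rangle_+$, $\langle Q,Q\rangle_+$ and $\langle R,R\rangle_-=2\langle P,Q\rangle_-$ are non-zero.
\end{proof}

As a check, the relation $\langle 4R,4R\rangle_+=4\langle2P,2P\rangle_++\langle4Q,4Q\rangle_+$ corresponds to the congruence $5\equiv4\cdot5+10\pmod{25}$.

Let $\tilde F$ be the $\ZZ_5^2$-extension of $F$, put $L=F(E_5)$, and consider the tower
\[
M_0=F(E_{5^\infty})\ \subset\ M_1=M_0\tilde F\ \subset\ M_2=M_1(\fp^{-\infty}P)\ \subset\ M_3=F_\infty .
\]
The field $L$ contains $\QQ(i)$ and has $2$-power degree. The field $M_0$ is abelian over $\QQ(i)$, with $\Gal(M_0/L)\cong\ZZ_5^2$. Each $M_j$ is Galois over $L$, and $\Gal(M_{j+1}/M_j)$ embeds in $\ZZ_5$. Hence $F_\infty/F$ is admissible, and each $M_j/L$ is admissible and pro-$5$. If $E'/F$ is an elliptic curve with complex multiplication by $\ZZ[\omega]$, then $F_\infty$ lies in the $5$-power division field of the $1$-motive $[\ZZ\to E\times E']$ given by $1\mapsto(P,0)$. So $F_\infty$ is of geometric type.

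\begin{lem}\label{extorsion}
The module $\cC(E/F_\infty)$ is torsion.
\end{lem}

\begin{proof}
The $\fp$-primary part of $\Sel(E/M_0)$ lies in $\Hom(X_\fp,E_{\fp^\infty})$, where $X_\fp$ is the Galois group of the maximal abelian pro-$5$ extension of $M_0$ unramified outside $\fp$ \cite{Co}. Since $M_0$ is abelian over $\QQ(i)$, the module $X_\fp$ is torsion \cite[Theorem 5.3]{Ru}. The same holds for $\bar\fp$, so $\Sel(E/M_0)$ is cotorsion.

We climb the tower by the method of \cite{HV} and \cite{HO}. Suppose that $\Sel(E/M_j)$ is cotorsion and that $Z=\Gal(M_{j+1}/M_j)\cong\ZZ_5$. Apply \eqref{seqE}--\eqref{seqK} to $M_{j+1}/L$ with $U=Z$. The groups $H^i(Z,E_{5^\infty})$ and $H^i(Z,I_v)$ are cotorsion over $\Lambda(\Gal(M_j/L))$, because they are induced from modules over infinite subgroups which are cofinitely generated over $\ZZ_5$. Hence $\Sel(E/M_{j+1})^Z$ is cotorsion. By \eqref{howson}, the corank of $\Sel(E/M_{j+1})$ is at most $0$.
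\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}]
By Lemma~\ref{computation}, $P$ and $Q$ form a basis of $\cS(E/F)$ and the cyclotomic height is non-degenerate. Together with the finiteness of $\Sha(E/F)(5)$, this implies by Schneider's theorem \cite{Sc} that $\cC(E/\Fc)$ is torsion and $\ord_{T=0}\fc=2$. So $\Sel(E/\Fc)$ has finite generalised Euler characteristic.

The same lemma shows that the forms $\langle P,\cdot\,\rangle_+$ and $\langle P,\cdot\,\rangle_-$ are independent. Since $P\in N(F)$, we get $m=2$. On the other hand, $\fu=\Lie\Gal(F_\infty/M_1)$ embeds in $V$ by Kummer theory. As $i\notin F$, the representation $V$ of $\Gal(\bar F/F)$ is absolutely irreducible. So Lemmas~\ref{generation} and~\ref{heights} give $n\leq\dim\Hom_\Sigma(\fu,V)\leq1$. By Corollary~\ref{kummer}, $\Sel(E/F_\infty)$ does not have finite generalised Euler characteristic.
\end{proof}

\begin{remark*}
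Condition (L) holds in this example, so (G) cannot be omitted from Theorem~\ref{thmB}(ii). If we also adjoin the $5$-power division points of $Q$, the proof of Lemma~\ref{extorsion} still applies, and Corollary~\ref{kummer}(i) shows that the generalised Euler characteristic becomes finite again.
\end{remark*}

\end{document}
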